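\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A short proof of the absence of embedded eigenvalues]
{A short proof of the absence of embedded eigenvalues for discrete
Schr\"odinger operators on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $\Delta+V$ on $\Z^2$, where $\Delta$ is the adjacency operator
and $V$ is a complex potential. Ganguly and Liu recently proved that no
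energy $0<|\lambda|<4$ is an eigenvalue if $V(n)=O(|n|^{-\kappa})$ for some
$\kappa>1$. We give a short, self-contained proof, which needs only that
$\limsup|n||V(n)|$ be smaller than a constant depending on $\lambda$. The
proof rests on one Carleman estimate, whose weight is bounded and whose
gradient stays in a thin ellipse along a diagonal. It uses Taylor's formula,
Plancherel's theorem and compactness, and involves neither an iteration of
decay rates nor an endpoint analysis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $e_1,e_2$ be the standard basis of $\Z^2$, and let
\[
(\Delta u)(n)=u(n+e_1)+u(n-e_1)+u(n+e_2)+u(n-e_2).
\]
The spectrum of $\Delta$ on $\ell^2(\Z^2)$ is $[-4,4]$. For real $\lambda$,
the operator $P=\Delta-\lambda$ has the Fourier symbol
\[
p(\xi)=2\cos\xi_1+2\cos\xi_2-\lambda,
\qquad \xi\in\T^2=(\R/2\pi\Z)^2,
\]
whose zero set is a smooth curve exactly when $0<|\lambda|<4$. We ask how
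fast a potential $V:\Z^2\to\C$ has to decay to prevent such an energy from
being an eigenvalue of $\Delta+V$.

In the continuum the answer is the Coulomb rate $|x|^{-1}$, by Kato's
theorem \cite{Kato} and the example of von Neumann and Wigner \cite{vNW}. On
the lattice, arguments based on the complex Fermi variety cover compactly
supported and very rapidly decaying potentials; see \cite{IM,Liu,AIM}.
Mandich \cite{Mandich} carried the commutator method of Froese and Herbst
\cite{FH} over to $\Z^d$. For $d\geq2$ he obtained sub-exponential decay of
eigenfunctions, which is too weak to rule them out.

The question on $\Z^2$ was answered by Ganguly and Liu \cite{GL}. Their
central result \cite[Theorem~6]{GL} excludes eigenvalues $0<|\lambda|<4$
whenever
\begin{equation}\label{eq:GL}
|V(n)|\leq C(1+|n|^2)^{-\kappa/2}\qquad\text{for some }\kappa>1.
\end{equation}
By much shorter arguments they also construct examples with
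$V(n)=O(|n|^{-1})$ and treat the energies $0$ and $\pm4$. We do not revisit
those results.

Their proof, the only one known to us, improves the decay of an
eigenfunction in stages until it reaches every exponential rate below
$a_\lambda=\operatorname{arcosh}(1+|\lambda|/2)$. There the Carleman
estimates degenerate, and a separate argument is needed to finish. Our aim
is to show that a different weight makes these stages unnecessary.
Table~\ref{tab:comparison} compares the two proofs.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}
>{\raggedright\arraybackslash}p{0.15\textwidth}
>{\raggedright\arraybackslash}X
>{\raggedright\arraybackslash}p{0.33\textwidth}@{}}
\toprule
Step & In \cite{GL} & In this paper\\
\midrule
Carleman estimate
& Two semiclassical estimates on annuli, glued by a dyadic partition.
& One global estimate, obtained by freezing coefficients.\\
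\addlinespace
Decay of $u$
& Sobolev division and iteration for polynomial decay, then moment bounds
and a second iteration for exponential decay.
& The estimate is applied directly to the $\ell^2$ solution.\\
\addlinespace
Vanishing of $u$
& Green kernels in three regimes, with bounds uniform up to the rate
$a_\lambda$.
& The equation and the inequality $8<e^3$.\\
\bottomrule
\end{tabularx}
\medskip
\caption{The two proofs of absence for $0<|\lambda|<4$.}
\label{tab:comparison}
\end{table}

\section{Main results}

Throughout, $\lambda\in(-4,0)\cup(0,4)$ is fixed. From now on, constants $C$
and those implied by $O(\cdot)$ depend only on $\lambda$. We write
$\norm{\cdot}$ for the norm of $\ell^2(\Z^2)$, and
$x\cdot y=x_1y_1+x_2y_2$ for real or complex vectors.

\subsection{Eigenvalues in $(-4,0)\cup(0,4)$}

\begin{theorem}\label{thm:absence}
There is $\eta_\lambda>0$ with the following property. If $V:\Z^2\to\C$
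satisfies
\begin{equation}\label{eq:hypothesis}
\limsup_{|n|\to\infty}|n|\,|V(n)|<\eta_\lambda,
\end{equation}
then the only $u\in\ell^2(\Z^2)$ with $(\Delta+V)u=\lambda u$ is $u=0$.
\end{theorem}

Under \eqref{eq:GL} the left side of \eqref{eq:hypothesis} is zero, so
Theorem~\ref{thm:absence} contains \cite[Theorem~6]{GL}. It also covers
Kato's condition $V(n)=o(|n|^{-1})$. The examples in \cite[Theorem~5]{GL}
show that $\eta_\lambda$ cannot be replaced by $\infty$.

\subsection{Carleman estimate}

Put $\delta=|\lambda|/120$. Define a norm $\rho$ on $\R^2$ and a symmetric
positive definite matrix $M$ by
\begin{equation}\label{eq:rho}
\rho(x)^2=x\cdot Mx=9(x_1+x_2)^2+\delta^2|x|^2.
\end{equation}
For $0<\varepsilon\leq1$ and $R\geq1$, our weight is
\begin{equation}\label{eq:weight}
\phi_R(x)=\int_0^{\rho(x)}
\bigl(1+(r/R)^{\varepsilon}\bigr)^{-2/\varepsilon}\,dr .
\end{equation}
The integrand is at most $\min\{1,R^2/r^2\}$ and increases to $1$ as
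$R\to\infty$. Hence
\begin{equation}\label{eq:weight-limit}
\text{each $\phi_R$ is bounded,}\qquad
\phi_R\uparrow\rho\quad\text{as }R\to\infty.
\end{equation}

\begin{theorem}[Carleman estimate]\label{thm:carleman}
There are $\varepsilon\in(0,1]$ and $B,C_0>0$, depending only on $\lambda$,
such that
\begin{equation}\label{eq:carleman}
\norm{e^{\phi_R}f}\leq C_0\norm{\,|n|\,e^{\phi_R}Pf}
\end{equation}
for every $R\geq1$ and every finitely supported $f$ that vanishes on
$\{|n|<B\}$.
\end{theorem}

\subsection{Overview of the ideas}

Conjugation by $e^{\phi}$ replaces $p(\xi)$, to leading order, by
$p(\xi+i\tau)$ with $\tau=\nabla\phi$. The commutator behind the Carleman
estimate can degenerate when $\tau$ reaches the curve
\[
|\cosh\tau_1-\cosh\tau_2|=|\lambda|/2 .
\]
The gradients of Euclidean radial weights sweep out a disc, which hits this
curve at radius $a_\lambda$. However, the curve never meets the diagonal
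$\tau_1=\tau_2$, so an ellipse along the diagonal can be as long as we like
if it is thin enough. This explains \eqref{eq:rho}. We obtain decay like
$e^{-3|n_1+n_2|}$ and, by reflection, like $e^{-3|n_1-n_2|}$. Together these
give $e^{-3(|n_1|+|n_2|)}$, which is faster than the equation permits.

To apply the estimate to a function known only to lie in $\ell^2$, we need a
bounded weight. Its slope $\sigma=d\phi/d\rho$ must therefore fall from $1$
to $0$, and this concavity works against us. We measure it by
$\gamma=-d\log\sigma/d\log\rho$. It is harmless where $\gamma$ is small.
After the factor $\rho/\sigma$ is inserted in the commutator, it is also
harmless where $\sigma$ is small. The profile \eqref{eq:weight} has
$\sigma\gamma\leq\varepsilon$, so one of these alternatives holds at every
point.

The new ingredients are this weight and the use of the two diagonals. The
general scheme, a positive commutator with truncated weights, is that of
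Froese and Herbst \cite{FH}. For elliptic operators on $\R^d$, Herbst and
Skibsted \cite{HS1} identified the tangency condition that we exclude in
Lemma~\ref{lem:geometry}, and they used the normalization $\rho/\sigma$ in
the proof of their Theorem~1.1. Non-radial weights and directional decay
rates are studied in their sequel \cite{HS2}. Explicit lattice commutators
and frozen coefficients appear in \cite{FRRS,BFJ}. The use of a Carleman
estimate for the present problem comes from \cite{GL}, and
Lemma~\ref{lem:geometry} adapts the computation in \cite[Lemma~15]{GL} to
the norm $\rho$. No result of these papers is assumed below.

\section{Proof of the Carleman estimate}\label{sec:carleman}

Let $\Gamma=\{0,\pm e_1,\pm e_2\}$, and put $c_0=-\lambda$ and $c_a=1$ for
$a\in\Gamma\setminus\{0\}$. All sums over $a$ and $b$ run through $\Gamma$.
Thus
\[
Pv(n)=\sum_ac_av(n+a),\qquad
p(\zeta)=\sum_ac_ae^{ia\cdot\zeta}\quad(\zeta\in\C^2).
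\]

\subsection{The weight}

Write $\phi=\phi_R$ and $t=(\rho/R)^\varepsilon$, and define the following
functions of $x$ (the last one for $x\neq0$):
\[
\sigma=(1+t)^{-2/\varepsilon},\qquad
\gamma=\frac{2t}{1+t},\qquad
\beta=\frac\rho\sigma,\qquad
\omega=\frac x\rho .
\]
The triple $z(x)=(\sigma,\gamma,\omega)$ lies in the compact set
\[
Z=[0,1]\times[0,2]\times\{\omega\in\R^2:\rho(\omega)=1\},
\]
which depends on neither $\varepsilon$ nor $R$. For any
$(\sigma,\gamma,\omega)\in Z$, set
\[
\nu=M\omega,\qquad Q=M-(1+\gamma)\nu\nu^T .
\]
From $\nabla\rho=\nu$ and $\nabla\sigma=-\sigma\gamma\nu/\rho$ we get
\begin{equation}\label{eq:derivatives}
\nabla\phi=\sigma\nu,\qquad
\nabla^2\phi=\beta^{-1}Q,\qquad
\nabla\beta=\sigma^{-1}(1+\gamma)\nu .
\end{equation}
Since also $\nabla\gamma=2\varepsilon t(1+t)^{-2}\nu/\rho$, we have,
uniformly in $\varepsilon$ and $R$,
\begin{equation}\label{eq:slow}
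|\nabla\log\sigma|+|\nabla\log\beta|+|\nabla\gamma|+|\nabla\omega|
\leq C|x|^{-1}.
\end{equation}
Finally, Bernoulli's inequality gives
$(1+t)^{2/\varepsilon}\geq2t/\varepsilon$, and so
\begin{equation}\label{eq:product}
\sigma(x)\gamma(x)\leq\varepsilon\qquad\text{for all }x.
\end{equation}

\subsection{The commutator}

On finitely supported functions, define
\[
A=e^{\phi}Pe^{-\phi},\qquad
A^*=e^{-\phi}Pe^{\phi},\qquad
K=A^*\beta A-A\beta A^* .
\]
Although $\beta$ is unbounded, the coefficients of $K$ turn out to be
bounded and slowly varying. For $z\in Z$ and $a,b\in\Gamma$, put
$\ell=(a-b)\cdot\nu$ and
\begin{equation}\label{eq:kab}
k_{ab}(z)=(1+\gamma)\,\ell\,\frac{\sinh(\sigma\ell)}{\sigma}
-2(a\cdot Qb)\cosh(\sigma\ell).
\end{equation}
At $\sigma=0$ the quotient is read as $\ell$. Then $k_{ab}$ and
$e^{\sigma\ell}$ are smooth functions of $(\sigma,\gamma,\omega)\in\R^4$,
and in particular they are Lipschitz on $Z$.

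\begin{lemma}\label{lem:commutator}
For $|n|\geq4$, with $z=z(n)$,
\begin{align*}
A^*Av(n)&=\sum_{a,b}c_ac_b\bigl(e^{\sigma\ell}+O(|n|^{-1})\bigr)v(n+a+b),\\
Kv(n)&=\sum_{a,b}c_ac_b\bigl(k_{ab}(z)+O(|n|^{-1})\bigr)v(n+a+b).
\end{align*}
\end{lemma}

\begin{proof}
Consider the first and second differences
\[
D=\phi(n+a)-\phi(n+b),\qquad
E=\phi(n+a+b)-\phi(n+a)-\phi(n+b)+\phi(n).
\]
Since $D-E=2\phi(n+a)-\phi(n)-\phi(n+a+b)$, multiplying out gives
\begin{align*}
A^*Av(n)&=\sum_{a,b}c_ac_b\,e^{D-E}\,v(n+a+b),\\
Kv(n)&=\sum_{a,b}c_ac_b\,2\beta(n+a)\sinh(D-E)\,v(n+a+b).
\end{align*}
Exchanging $a$ and $b$ reverses the sign of $D$ and fixes $E$. Averaging
over this exchange replaces $2\beta(n+a)\sinh(D-E)$ by
\begin{equation}\label{eq:exact}
\beta_-\sinh D\cosh E-\beta_+\cosh D\sinh E,
\qquad \beta_\pm=\beta(n+a)\pm\beta(n+b).
\end{equation}
By \eqref{eq:slow}, on the disc $|x-n|\leq2$ the functions $\sigma$ and
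$\beta$ change by a factor $1+O(|n|^{-1})$, while $\gamma$, $\nu$ and $Q$
change by $O(|n|^{-1})$. Integrate \eqref{eq:derivatives} over the segment
from $n+b$ to $n+a$ for $D$ and $\beta_-$, and use
$E=\int_0^1\!\int_0^1a\cdot\nabla^2\phi(n+sa+s'b)\,b\,ds\,ds'$. With all
functions evaluated at $n$, this gives
\begin{align*}
D&=\sigma\bigl(\ell+O(|n|^{-1})\bigr),&
\beta_-&=\sigma^{-1}\bigl((1+\gamma)\ell+O(|n|^{-1})\bigr),\\
E&=\beta^{-1}\bigl(a\cdot Qb+O(|n|^{-1})\bigr),&
\beta_+&=\beta\bigl(2+O(|n|^{-1})\bigr).
\end{align*}
As $\beta\geq\rho$, we have $E=O(|n|^{-1})$, and the formula for $A^*A$
follows. Moreover,
\[
\sigma^{-1}\sinh D=\sigma^{-1}\sinh(\sigma\ell)+O(|n|^{-1}),\qquad
\beta\sinh E=a\cdot Qb+O(|n|^{-1}),
\]
and both main terms are bounded. Hence \eqref{eq:exact} equals
$k_{ab}(z)+O(|n|^{-1})$.
\end{proof}

\subsection{Positivity of the symbol}

For $(z,\xi)\in Z\times\T^2$, put $\zeta=\xi+i\sigma\nu$. Then
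\begin{equation}\label{eq:factor}
e^{\sigma\ell}e^{i(a+b)\cdot\xi}=e^{ia\cdot\bar\zeta}\,e^{ib\cdot\zeta}.
\end{equation}
If we drop the errors in Lemma~\ref{lem:commutator} and hold $z$ fixed,
then $A^*A$ and $K$ become the Fourier multipliers with symbols
$p(\bar\zeta)p(\zeta)=|p(\zeta)|^2$ and
\[
k(z,\xi)=\sum_{a,b}c_ac_b\,k_{ab}(z)\,e^{i(a+b)\cdot\xi}.
\]
The function $k$ is continuous, and it is real because $k_{-a,-b}=k_{ab}$.

\begin{proposition}\label{prop:positivity}
There are $N\geq1$ and $\mu,\varepsilon\in(0,1]$, depending only on
$\lambda$, such that
\[
k(z,\xi)+N|p(\zeta)|^2\geq\mu
\qquad\text{for all $(z,\xi)\in Z\times\T^2$ with }
\sigma\gamma\leq\varepsilon .
\]
\end{proposition}

We first isolate the step that uses the shape of $\rho$ and the range of
$\lambda$.

\begin{lemma}\label{lem:geometry}
Suppose that $p(\zeta)=0$, and let $y=\operatorname{Re}\nabla p(\zeta)$.
Then $y\neq0$. If $\sigma>0$, then $y$ is not a multiple of $\omega$.
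\end{lemma}

\begin{proof}
The components of $\tau=\sigma M\omega=\operatorname{Im}\zeta$ are
\[
\tau_j=s+s_j,\qquad
s=9\sigma(\omega_1+\omega_2),\qquad s_j=\delta^2\sigma\omega_j .
\]
Since $\rho(\omega)=1$, we have $|s|\leq3$ and $|s_j|\leq\delta<1$. Also
$y_j=-2\sin\xi_j\cosh\tau_j$.

If $y=0$, then $\cos\xi_j=\pm1$ for both $j$, and $p(\zeta)=0$ gives
\[
|\lambda|=2|\cosh\tau_1\pm\cosh\tau_2| .
\]
With the plus sign, the right side is at least $4$. With the minus sign, it
is at most $4\delta\sinh4<120\,\delta=|\lambda|$. Both are impossible, so
$y\neq0$.

Next, $\sum_jy_j\tanh\tau_j=\operatorname{Im}p(\zeta)=0$. On the other hand,
if $\sigma>0$, then
\[
\sum_j\omega_j\tanh\tau_j
=(\omega_1+\omega_2)\tanh s
+\sum_j\omega_j\bigl(\tanh(s+s_j)-\tanh s\bigr)>0,
\]
because $s$ has the sign of $\omega_1+\omega_2$, each $s_j$ has the sign of
$\omega_j$, and $\omega\neq0$. So the nonzero vector $y$ is not a multiple
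of $\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positivity}]
We claim that $k>0$ at every point where $p(\zeta)=0$ and $\sigma\gamma=0$.
At such a point, put $w=\nabla p(\zeta)$. Then
\[
\sum_ac_ae^{ia\cdot\bar\zeta}=\sum_bc_be^{ib\cdot\zeta}=0,\qquad
\sum_ac_ae^{ia\cdot\bar\zeta}a=-i\bar w,\qquad
\sum_bc_be^{ib\cdot\zeta}b=-iw .
\]
Consequently, for any functions $F,G$ on $\Gamma$ and any matrix $H$,
\begin{equation}\label{eq:sum}
\sum_{a,b}c_ac_b\bigl(F(a)+G(b)-2a\cdot Hb\bigr)
e^{ia\cdot\bar\zeta}e^{ib\cdot\zeta}=2\bar w\cdot Hw .
\end{equation}

\medskip
\noindent\emph{Case 1: $\sigma=0$.}
Here $\zeta=\xi$, and \eqref{eq:kab} simplifies to
\[
k_{ab}=(1+\gamma)\bigl((a\cdot\nu)^2+(b\cdot\nu)^2\bigr)-2a\cdot Mb .
\]
By \eqref{eq:sum}, $k=2\bar w\cdot Mw$. This is positive, since $w\neq0$ by
Lemma~\ref{lem:geometry}.

\medskip
\noindent\emph{Case 2: $\sigma>0$ and $\gamma=0$.}
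Exchanging $a$ and $b$ reverses the sign of $\ell$, so $k_{ab}$ is the
symmetrization in $a,b$ of $(\ell/\sigma-2a\cdot Qb)e^{\sigma\ell}$. As
$\ell=a\cdot\nu-b\cdot\nu$, formulas \eqref{eq:factor} and \eqref{eq:sum}
give
\[
k=2\bar w\cdot Qw
=2\operatorname{Re}w\cdot Q\operatorname{Re}w
+2\operatorname{Im}w\cdot Q\operatorname{Im}w .
\]
For real $y$ we have $y\cdot Qy=y\cdot My-(y\cdot M\omega)^2$. By the
Cauchy--Schwarz inequality for $M$, this is nonnegative and vanishes only
when $y$ is a multiple of $\omega$. Lemma~\ref{lem:geometry} therefore gives
$k>0$, and the claim is proved.

\medskip
By the claim, the open sets $\{k+N(|p(\zeta)|^2+\sigma\gamma)>0\}$,
$N=1,2,\ldots$, cover the compact space $Z\times\T^2$. They increase with
$N$, so there are $N\geq1$ and $\mu\in(0,1]$ with
$k+N(|p(\zeta)|^2+\sigma\gamma)\geq2\mu$ everywhere. Take
$\varepsilon=\mu/N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:carleman}}

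Fix $N,\mu,\varepsilon$ as in Proposition~\ref{prop:positivity}, and
consider the symmetric operator $W=K+NA^*A$. Let $L\geq4$ be an integer, to
be chosen shortly, and put $B=L^2$. For $f$ as in the theorem, let
$v=e^\phi f$. We bound $\ip{Wv}{v}$ from both sides.

\medskip
\noindent\emph{The lower bound.}
Let $S$ run through all translates of $\{1,\ldots,L\}^2$ in $\Z^2$, and put
$v_S=\mathbf 1_Sv$. If $v_S\neq0$, then the convex hull of $S$ lies in
$\{|x|\geq L^2/2\}$, so $z(n)$ varies by $O(1/L)$ on $S$, by
\eqref{eq:slow}. Pick $n_S\in S$. By Lemma~\ref{lem:commutator}, the
coefficients of $W$ on $S$ are within $O(1/L)$ of those of the Fourier
multiplier with symbol $k+N|p(\zeta)|^2$, taken at $z=z(n_S)$. This symbol
is at least $\mu$, by \eqref{eq:product} and
Proposition~\ref{prop:positivity}. Plancherel's theorem gives
\[
\ip{Wv_S}{v_S}\geq(\mu-C/L)\norm{v_S}^2 .
\]
Each site lies in exactly $L^2$ of the squares, and each pair of sites
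$n,n+a+b$ lies in $L^2-O(L)$ of them. Since the coefficients of $W$ are
bounded on the support of $v$,
\[
L^{-2}\sum_S\norm{v_S}^2=\norm v^2,\qquad
L^{-2}\sum_S\ip{Wv_S}{v_S}=\ip{Wv}{v}+O(1/L)\norm v^2 .
\]
We may therefore fix $L$, depending only on $\lambda$, so that
\begin{equation}\label{eq:lower}
\ip{Wv}{v}\geq\frac\mu2\norm v^2 .
\end{equation}

\medskip
\noindent\emph{The upper bound.}
Using $|X|^2-|Y|^2\leq2|X||X-Y|$ for $X,Y\in\C$, we get
\begin{align*}
\ip{Wv}{v}
&=\sum_n\Bigl(\beta\bigl(|Av|^2-|A^*v|^2\bigr)+N|Av|^2\Bigr)\\
&\leq\sum_n|Av|\,\Bigl(2\beta|(A-A^*)v|+N|Av|\Bigr).
\end{align*}
Only sites with $|n|\geq B-1$ contribute, and there
$\phi(n)-\phi(n+a)=O(\sigma(n))$ by \eqref{eq:derivatives} and
\eqref{eq:slow}. Thus the coefficients $c_ae^{\phi(n)-\phi(n+a)}$ of $A$ are
$O(1)$, and the coefficients $2c_a\sinh(\phi(n)-\phi(n+a))$ of $A-A^*$ are
$O(\sigma(n))$. Since $\beta\sigma=\rho\leq C|n|$, it follows that
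\begin{equation}\label{eq:upper}
\ip{Wv}{v}\leq C\sum_n|n|\,|Av(n)|\sum_a|v(n+a)|
\leq C\norm{\,|n|Av}\,\norm v .
\end{equation}
Together, \eqref{eq:lower} and \eqref{eq:upper} give
$\norm v\leq C_0\norm{\,|n|Av}$, which is \eqref{eq:carleman}. \qed

\section{Absence of eigenvalues}

Set $\eta_\lambda=1/(2C_0)$, with $C_0$ from Theorem~\ref{thm:carleman}.

\subsection{Exponential decay of eigensolutions}

\begin{proposition}\label{prop:decay}
If $V$ satisfies \eqref{eq:hypothesis} and $u\in\ell^2(\Z^2)$ solves
$(\Delta+V)u=\lambda u$, then
\[
e^{3(|n_1|+|n_2|)}u\in\ell^2(\Z^2).
\]
\end{proposition}

\begin{proof}
Choose $r\geq B$ such that $C_0|n||V(n)|\leq\frac12$ for $|n|\geq r$, and
let $f=\mathbf 1_{\{|n|\geq r\}}u$. Then $Pf=-Vf+g$, where $g$ is finitely
supported.

For large $J$, let $\chi_J(n)=\min\{1,\max\{0,2-|n|/J\}\}$. The function
\[
h_J(n)=[P,\chi_J]f(n)=\sum_ac_a\bigl(\chi_J(n+a)-\chi_J(n)\bigr)f(n+a)
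\]
vanishes unless $J-1\leq|n|\leq2J+1$, and the differences of $\chi_J$ in it
are at most $1/J$. Hence
\[
\norm{\,|n|h_J}\leq C\norm{\mathbf 1_{\{|n|\geq J-2\}}u}\longrightarrow0
\qquad(J\to\infty).
\]
We have $P(\chi_Jf)=-V\chi_Jf+\chi_Jg+h_J$ and $\phi_R\leq\rho$, so
Theorem~\ref{thm:carleman} gives
\[
\norm{e^{\phi_R}\chi_Jf}
\leq\tfrac12\norm{e^{\phi_R}\chi_Jf}
+C_0\norm{\,|n|e^{\rho}g}
+C_0e^{\sup\phi_R}\norm{\,|n|h_J}.
\]
Absorb the first term on the right, let $J\to\infty$, and then let
$R\to\infty$. By \eqref{eq:weight-limit} and monotone convergence,
\[
\norm{e^\rho f}\leq2C_0\norm{\,|n|e^\rho g}<\infty .
\]
In particular, $e^{3|n_1+n_2|}u\in\ell^2(\Z^2)$.

The reflection $n_2\mapsto-n_2$ commutes with $\Delta$ and preserves
\eqref{eq:hypothesis}. Applying what we have just proved to the reflections
of $u$ and $V$ gives $e^{3|n_1-n_2|}u\in\ell^2(\Z^2)$. It remains to note
that $\max\{|n_1+n_2|,|n_1-n_2|\}=|n_1|+|n_2|$.
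\end{proof}

\subsection{Proof of Theorem~\ref{thm:absence}}

Let $u\in\ell^2(\Z^2)$ solve $(\Delta+V)u=\lambda u$. Choose $m$ such that
$|V(n)|\leq1$ whenever $n_1\geq m$. By Proposition~\ref{prop:decay},
\[
U=\sup_{n:\,n_1\geq m}e^{3n_1}|u(n)|<\infty .
\]
The equation at the site $n+e_1$ reads
\begin{equation}\label{eq:recurrence}
\begin{aligned}
u(n)={}&\bigl(\lambda-V(n+e_1)\bigr)u(n+e_1)-u(n+2e_1)\\
&-u(n+e_1+e_2)-u(n+e_1-e_2).
\end{aligned}
\end{equation}
Every site on the right has first coordinate at least $n_1+1$. For
$n_1\geq m$, the absolute values of the coefficients add up to at most $8$.
Hence $U\leq8e^{-3}U$, which forces $U=0$. So $u$ vanishes on the half-plane
$n_1\geq m$, and downward induction on $n_1$ in \eqref{eq:recurrence} shows
that $u=0$. \qed

\begin{thebibliography}{99}

\bibitem{AIM}
K.~Ando, H.~Isozaki, and H.~Morioka,
\emph{A remark on the absence of eigenvalues in continuous spectra for
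discrete Schr\"odinger operators on periodic lattices},
arXiv:2411.03577.

\bibitem{BFJ}
Y.~Bourroux, A.~Fern\'andez-Bertolin, and P.~Jaming,
\emph{On the three balls inequality for discrete Schr\"odinger operators on
certain periodic graphs}, arXiv:2503.14038.

\bibitem{FRRS}
A.~Fern\'andez-Bertolin, L.~Roncal, A.~R\"uland, and D.~Stan,
\emph{Discrete Carleman estimates and three balls inequalities},
arXiv:2003.00491.

\bibitem{FH}
R.~Froese and I.~Herbst,
\emph{Exponential bounds and absence of positive eigenvalues for $N$-body
Schr\"odinger operators},
Comm. Math. Phys. \textbf{87} (1982/83), 429--447.

\bibitem{GL}
S.~Ganguly and W.~Liu,
\emph{Sharp decay thresholds for eigenvalues of discrete Schr\"odinger
operators on $\Z^2$}, arXiv:2609.15908.

\bibitem{HS1}
I.~Herbst and E.~Skibsted,
\emph{Decay of eigenfunctions of elliptic PDE's}, arXiv:1306.6878.

\bibitem{HS2}
I.~Herbst and E.~Skibsted,
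\emph{Decay of eigenfunctions of elliptic PDE's, II}, arXiv:1504.07128.

\bibitem{IM}
H.~Isozaki and H.~Morioka,
\emph{A Rellich type theorem for discrete Schr\"odinger operators},
Inverse Probl. Imaging \textbf{8} (2014), 475--489.

\bibitem{Kato}
T.~Kato,
\emph{Growth properties of solutions of the reduced wave equation with a
variable coefficient},
Comm. Pure Appl. Math. \textbf{12} (1959), 403--425.

\bibitem{Liu}
W.~Liu,
\emph{Irreducibility of the Fermi variety for discrete periodic
Schr\"odinger operators and embedded eigenvalues},
Geom. Funct. Anal. \textbf{32} (2022), 1--30.

\bibitem{Mandich}
M.-A.~Mandich,
\emph{Sub-exponential decay of eigenfunctions for some discrete
Schr\"odinger operators},
J. Spectr. Theory \textbf{9} (2019), 21--77.

\bibitem{vNW}
J.~von Neumann and E.~P.~Wigner,
\emph{\"Uber merkw\"urdige diskrete Eigenwerte},
Phys. Z. \textbf{30} (1929), 465--467.

\end{thebibliography}

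\end{document}
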